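# The Chern classes of ample vector bundles on Hirzebruch and del Pezzo surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ishihara classified the ample rank-two bundles with $c_2\le 6$ on $\mathbb P^2$ and Hirzebruch surfaces, and with $c_2\le 3$ on del Pezzo surfaces. We determine the Chern classes of all ample rank-two bundles on these surfaces, with no bound on $c_2$. On $\mathbb P^2$ and Hirzebruch surfaces we also decide, in every rank, when the general stable bundle is ample. This answers a question of Huizenga and Kopper. The main tool is a construction, valid on any surface, of ample bundles with $c_2$ as large as $c_1^2-1$.

## 1. Introduction

We work over $\mathbb C$. Let $S$ be a smooth projective surface with canonical class $K$. A bundle has *type* $(r,L,c)$ if it has rank $r$, determinant $L$ and $c_2=c$. We write $g=g(L)=1+(L^2+KL)/2$. Curves are irreducible and reduced, and the zero divisor counts as effective.

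### Previous results

- Kleiman [Kl] proved that $0<c<L^2$ for ample bundles of rank $r\ge2$.
- Ishihara [I] classified the ample rank-two bundles with $c\le e+6$ on the Hirzebruch surface $\Sigma_e$, and those with $c\le6$ or $c\le \deg L+2$ on $\mathbb P^2$. On del Pezzo surfaces of degree $d\le7$ he treated $c\le3$ and $c\le d+1$. For $c=d+2$ he left open the case $L=-2K$, $d\geq2$.
- Di Rocco and Sommese [DS] bounded the Chern numbers from below on toric surfaces. Their table of extremal cases leaves open the case $d=6$, $L=-2K$, $c\ge7$.
- Huizenga and Kopper [HK, Question 1.1] asked for which Chern characters the general stable bundle on $\mathbb P^2$ or $\Sigma_e$ is ample. Extending work of Le Potier [LP] in rank two, they settled the case where the general bundle is globally generated; this forces $c\le L^2-g$. They also settled sufficiently large multiples of a given character, and left the full question open.

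### New results

Outside Theorem C and §2, $S$ is one of the following surfaces, with the indicated ample class $h$.

- $\mathbb P^2$, where $h=F$ is the class of a line.
- $\Sigma_e$, with fibre $F$, section $\sigma$ with $\sigma^2=-e$, and $h=\sigma+(e+1)F$.
- A del Pezzo surface of degree $d\le7$, with $h=-K$.

For an ample class $M$ put
$$z(M)=\begin{cases}0&\text{if $S=\Sigma_e$ and $M$ has degree 1 on the fibres of a ruling},\\ 1&\text{if }(S,M)=(\mathbb P^2,\mathcal O(2)),\\ M^2-1&\text{otherwise.}\end{cases}$$

**Theorem A.** *An ample bundle of type $(2,L,c)$ exists on $S$ if and only if $L-2h$ is nef and one of the following holds.*

**(a)** *$c<L^2/4$, and there is an ample $M$ such that $L-2M$ is effective and*
$$0\le c-M(L-M)\le z(M).$$

**(b)** *$L^2/4\le c<L^2$, and $(S,L,c)$ is not in the following list.*

1. *$S=\mathbb P^2$, and either $\deg L=2$, $c\ge2$, or $\deg L=3$, $c\ge4$.*
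2. *$S=\Sigma_e$, $L$ has degree 2 on the fibres of a ruling, and $c>L^2/4$.*
3. *$S$ is a del Pezzo surface of degree 1 and, for some blow-down to $\mathbb P^2$ with line class $H$ and exceptional curves $E_i$, the pair $(L,c)$ is one of*
$$(-2K,\,2),\qquad(-3K+E_1+\dots+E_j,\ 3+j)\ \ (0\le j\le3),\qquad(H-3K,\,7).$$

For example, on $\mathbb P^2$ with $\deg L=a\ge4$, the values of $c_2$ are exactly the integers in
$$\{a-1,\ 2a-4,\ 2a-3\}\ \cup\bigcup_{3\le m\le a/2}[\,m(a-m),\ ma-1\,]\ \cup\ [\,a^2/4,\ a^2-1\,].$$
The bundles themselves vary in moduli. We describe their families in §7, where we also settle the cases left open in [I] and [DS].

On $\mathbb P^2$ and $\Sigma_e$, a torsion-free sheaf $\mathcal E$ is *prioritary* if $\operatorname{Ext}^2(\mathcal E,\mathcal E(-F))=0$. Consider the condition
$$(*_r)\qquad\begin{cases}\deg L\ge r+2&\text{on }\mathbb P^2,\\ LF\ge r+1,\ L\sigma\ge r+1&\text{on }\Sigma_0,\\ LF\ge r+1,\ L\sigma\ge r&\text{on }\Sigma_e,\ e\ge1.\end{cases}$$

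**Theorem B.** *Let $S=\mathbb P^2$ or $\Sigma_e$, and $r\ge2$. If $(*_r)$ holds and $\frac{r-1}{2r}L^2\le c<L^2$, then the general prioritary sheaf of type $(r,L,c)$ is an ample vector bundle.*

*Consequently, fix any polarization and any type $(r,L,c)$ for which stable bundles exist. The general stable bundle is ample if and only if either $(*_r)$ holds and $c<L^2$, or the type is that of $T_{\mathbb P^2}$.*

This is a complete answer to [HK, Question 1.1]. Both theorems rest on the following result.

**Theorem C.** *Let $S$ be any smooth projective surface, $L$ an ample line bundle, $C\in|L|$ a smooth curve, and $r\ge2$. Assume that*

*(i) any $r$ distinct points of $C$ impose independent conditions on $H^0(S,K+L)$;*

*(ii) $L\Gamma>(r-1)\operatorname{mult}_p\Gamma$ for every curve $\Gamma\subset S$ and every $p\in C$.*

*Then an ample bundle of type $(r,L,c)$ exists for every integer $c$ with $g+r-1\le c<L^2$.*

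**Remark 1.** Suppose that $H$ is very ample and that $K+L-(r-1)H$ and $L-rH$ are globally generated. Then (i) and (ii) hold for every smooth $C\in|L|$. So on every surface, in every rank $r\geq 2$, Kleiman's bound $c\le L^2-1$ is attained for all sufficiently ample $L$.

The bundles in Theorem C come from the classical construction of Lazarsfeld and Mukai. Beauville [Be] gave an ampleness criterion for globally generated rank-two bundles of this kind. We do not assume global generation, and use the Abel–Jacobi map of $C$ to exclude curves of degree zero.

## 2. Proof of Theorem C

Let $B$ be a general line bundle of degree $c$ on $C$. Since $c\ge g+r-1\ge g+1$, it is nonspecial and base point free, and $h^0(B)=c-g+1\ge r$. A general $r$-dimensional subspace $V\subset H^0(B)$ generates $B$. Regard $B$ as a sheaf on $S$ and define a vector bundle $\mathcal E$ by
$$0\to\mathcal E^*\to V\otimes\mathcal O_S\to B\to0.\tag{1}$$
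It has type $(r,L,c)$. Dualizing gives
$$0\to V^*\otimes\mathcal O_S\to\mathcal E\to B'\to0,\qquad B'=L|_C\otimes B^{-1}.\tag{2}$$
We prove that **$\mathcal E$ is ample for very general $B$ and very general $V$.**

*Step 1: reduction to curves.* Let $\xi$ be the tautological class on the bundle $\mathbb P(\mathcal E)$ of one-dimensional quotients. By (2), the base locus of $V^*\subset H^0(\xi)$ is the curve $\mathbb P(B')\cong C$. On this curve $\xi$ has degree $L^2-c>0$. Hence $\xi$ is nef.

Suppose that $\xi$ is positive on every curve, and let $W$ be a subvariety of dimension at least two. Some section in $V^*$ is not identically zero on $W$. Its zero divisor on $W$ is nonempty, because $\xi|_W$ is nontrivial. By induction on the dimension, $\xi^{\dim W}\cdot W>0$. Thus $\xi$ is ample by the Nakai–Moishezon criterion. It therefore suffices to exclude curves of $\xi$-degree zero.

*Step 2: a curve of degree zero gives a special divisor.* Call $D\in\operatorname{Sym}^cC$ *bad* if there are distinct points $p_1,\dots,p_k\in C$ and positive integers $n_j,m_j$ such that
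$$D\ge\sum n_jp_j,\qquad\sum n_j\ge r,\qquad\mathcal O_C\Big(\sum m_jp_j\Big)\in\operatorname{im}(\operatorname{Pic}S\to\operatorname{Pic}C).$$
We claim that if a curve of $\xi$-degree zero exists, then $\operatorname{div}(v)$ is bad for some $0\ne v\in V$.

Such a curve is different from $\mathbb P(B')$ and lies in no fibre of $\mathbb P(\mathcal E)\to S$. Let $Y$ be its normalization, $f:Y\to S$ the induced map, and $\Gamma=f(Y)$. Some section in $V^*$ is nonzero on $Y$, and therefore trivializes $\xi|_Y$. So the composite $V^*\otimes\mathcal O_Y\to f^*\mathcal E\to\xi|_Y\cong\mathcal O_Y$ is given by a nonzero $v\in V$. Dually, $v$ lifts to a section of $f^*\mathcal E^*$. By (1), its image in $f^*B$ is zero. In particular $\Gamma\ne C$.

Let $p\in\Gamma\cap C$ and $n_p=\operatorname{ord}_p v$. Choose local coordinates $x,y$ at $p$ with $C=\{y=0\}$. For $q\in f^{-1}(p)$, the stalk of $f^*B$ is $\mathcal O_{Y,q}/(f^*y)$, and $v$ is a unit times $f^*x^{n_p}$. Its vanishing implies $n_p\ge1$ and $\operatorname{ord}_qf^*y\le n_p\operatorname{ord}_qf^*x$. Hence
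$$\operatorname{ord}_qf^*y\le n_p\min(\operatorname{ord}_qf^*x,\operatorname{ord}_qf^*y).$$
Summing over $q$ and dividing by $\deg(Y/\Gamma)$ gives $(\Gamma\cdot C)_p\le n_p\operatorname{mult}_p\Gamma$. Therefore
$$L\Gamma\le\Big(\sum_{p\in\Gamma\cap C}n_p\Big)\max_{p\in C}\operatorname{mult}_p\Gamma .$$
By (ii), $\sum_{p\in\Gamma\cap C} n_p\ge r$. Taking $\sum m_jp_j=\Gamma|_C$ proves the claim.

*Step 3: bad divisors have codimension at least $r$.* Let $J$ be the quotient of $\operatorname{Pic}C$ by the image of $\operatorname{Pic}^0S$. The image of $\operatorname{Pic}S$ in $J$ is countable. By Serre duality and the adjunction sequence, the cotangent space of $J$ is
$$\ker\big(H^0(K_C)\to H^1(S,K)\big)=\operatorname{im}\big(H^0(S,K+L)\to H^0(K_C)\big).$$

Fix $k$ and the integers $n_j,m_j$, and put $n=\sum n_j\ge\max(k,r)$. Consider the map from $k$-tuples of distinct points of $C$ to $J$ given by $(p_j)\mapsto\sum m_jp_j$. Its codifferential is $\omega\mapsto(m_j\omega(p_j))_j$. By (i), this has rank at least $\min(k,r)$ everywhere. So every fibre has dimension at most $k-\min(k,r)$.

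The residual divisor $D-\sum n_jp_j$ depends on $c-n$ parameters. There are countably many choices of $k,n_j,m_j$. Thus the bad divisors lie in countably many closed subvarieties of $\operatorname{Sym}^cC$, each of dimension at most
$$k-\min(k,r)+c-n\le c-r.$$

For very general $B\in\operatorname{Pic}^cC$, each of these subvarieties meets $|B|\cong\mathbb P^{c-g}$ in codimension at least $r$, or not at all. A very general $(r-1)$-plane in $|B|$ misses them all. By Steps 1 and 2, the corresponding $\mathcal E$ is ample. ∎

## 3. Rank-one quotients and extensions

From now on $S$ is one of the surfaces listed in §1. We use the following standard facts.

- The cone of curves is generated by finitely many smooth rational curves of $h$-degree one. So $M$ is ample if and only if $M-h$ is nef. Also, $L-rh$ is nef for every ample bundle of type $(r,L,c)$.
- There are finitely many curves of negative self-intersection (*negative curves*), and they are smooth and rational.
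- The class $-K$ is effective, and nef line bundles have no higher cohomology.

We write $I_ZM$ for $I_Z\otimes M$, where $Z$ is a finite subscheme. We call $I_ZM$ *ample* if the pullback of $M$ minus the exceptional divisor is ample on the blow-up of $Z$.

The first lemma slightly refines [I, Remark 1.8].

**Lemma 2.** *Let $I_ZM$ be a quotient of an ample bundle $\mathcal E$. Then $I_ZM$ and $M$ are ample. If $\mathcal E$ has type $(2,L,c)$, then $c=M(L-M)+\deg Z$ and $\deg Z\le z(M)$.*

*Proof.* The blow-up of $Z$ embeds in $\mathbb P(\mathcal E)$, so $I_ZM$ is ample. In particular $M\Gamma>\deg f^{-1}(Z)\ge0$ for every curve $\Gamma$ with normalization $f$. Hence $M$ is ample.

In rank two, the kernel is the line bundle $A=L-M$, and $c=AM+\deg Z$. The class $\xi-A$ is effective on $\mathbb P(\mathcal E)$, so
$$0<\xi^2(\xi-A)=L^2-c-LA=M^2-\deg Z.$$
If $M$ has degree 1 on the fibres of a ruling, no fibre meets $Z$, so $Z=\emptyset$. If $M=\mathcal O_{\mathbb P^2}(2)$, no line meets $Z$ in length two or more, so $\deg Z\le1$. ∎

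The next lemma follows the method of Xu [X] and Küchle [Kü].

**Lemma 3.** *If $M$ is ample and $Z$ consists of $z\le z(M)$ very general points, then $I_ZM$ is ample.*

*Proof.* This is clear if $z=0$ or $(S,M)=(\mathbb P^2,\mathcal O(2))$. In all other cases $K+M$ is nef and $M^2>z$. By Nakai's criterion, it suffices to exclude a curve $\Gamma$ through $k\ge1$ of the points, with multiplicities $m_i\ge1$, such that $M\Gamma\le\sum m_i$.

Put $s=\sum m_i^2$ and $m=\min m_i$. By [EL], a curve of multiplicity $m$ at a very general point of a surface has self-intersection at least $m(m-1)$. Applying this on the blow-up of the other points gives $\Gamma^2\ge s-m$. The Hodge index theorem and Cauchy–Schwarz give
$$(k+1)(s-m)\le M^2\,\Gamma^2\le(M\Gamma)^2\le ks.\tag{3}$$
So $s\le(k+1)m$. Hence either all $m_i=1$, or $k=1$ and $m=2$.

In the first case $\Gamma$ is nef, $\Gamma^2\le k^2/(k+1)<k$, and $-K\Gamma\le M\Gamma\le k$. Then $\dim|\Gamma|=(\Gamma^2-K\Gamma)/2<k$. So $\Gamma$ cannot contain $k$ very general points.

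In the second case equality holds throughout (3), so $M^2=2$ and $\Gamma\sim M$. The number $-KM$ is positive, even and at most $M^2$. Thus $(K+M)M=0$, so $M=-K$ and $d=2$. But an anticanonical curve on such a surface can be singular only on the ramification curve of the double cover $S\to\mathbb P^2$. ∎

Now consider locally free extensions
$$0\to A\to\mathcal E\to I_ZM\to0.\tag{4}$$

**Lemma 4.** *If $A$ is big, then $\mathcal E$ is ample if and only if $I_ZM$ is ample and $\mathcal E|_\ell$ is ample for every negative curve $\ell$ with $A\ell\le0$.*

*Proof.* Necessity follows from Lemma 2. For sufficiency we use the Barton–Kleiman criterion [La, §6.1]. We need $\delta>0$ such that $\deg Q\ge\delta\deg f^*h$ for every finite map $f:Y\to S$ from a smooth curve and every quotient line bundle $Q$ of $f^*\mathcal E$.

Such a bound holds when $f(Y)$ is one of the finitely many curves $\ell$ in the statement. Every other curve $\Gamma$ is nef, or is one of finitely many curves with $A\Gamma>0$. Since $A$ is big, these curves satisfy $A\Gamma\ge\delta\, h\Gamma$ for a uniform $\delta>0$. This gives the bound when $f^*A\to Q$ is nonzero.

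Otherwise $Q$ is a quotient of $f^*(I_ZM)$, so $Q=f^*M\otimes I_Z\mathcal O_Y$. The bound then follows from the ampleness of $I_ZM$. ∎

**Lemma 5.** *Let $L=A+M$ with $L-2h$ nef and $M$ ample, and let $0\le z\le z(M)$. Assume that either*

*(a) $A-M$ is effective; or*

*(b) $A$ is ample, and $z=0$ or $z>h^0(K+M-A)$.*

*Then there is an ample bundle of type $(2,L,AM+z)$.*

*Proof.* Let $Z$ consist of $z$ very general points. In case (a) we have $h^0(K+M-A)=0$. So in both cases $Z$ has the Cayley–Bacharach property for $|K+M-A|$, and by the Serre construction the general extension (4) is locally free. The class $A$ is big, and $I_ZM$ is ample by Lemma 3. Lemma 4 now settles case (b).

In case (a), let $\ell$ be a negative curve with $\alpha=A\ell\le0$. Put $\mu=M\ell$, so that $\alpha+\mu\ge2$. Since $\ell$ is a smooth rational curve on a rational surface, $h^0(K+\ell)=0$. Hence
$$h^2(A-M-\ell)=h^0(K+\ell-(A-M))=0.$$
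As $Z\cap\ell=\emptyset$, there is a restriction map $\operatorname{Ext}^1(I_ZM,A)\to H^1(\ell,A-M)$. By the vanishing above, it is surjective already on the subspace $H^1(S,A-M)$.

Two coprime binary forms of degrees $1-\alpha$ and $\mu-1$ give an extension on $\ell$ with ample middle term:
$$0\to\mathcal O(\alpha)\to\mathcal O(1)\oplus\mathcal O(\alpha+\mu-1)\to\mathcal O(\mu)\to0.$$
Ampleness is open, so the general extension (4) is ample on each such $\ell$. Lemma 4 applies. ∎

## 4. Proof of Theorem B

We use the following results, which are all recalled in [HK, §2]. Let $r\ge2$ and $2rc\ge(r-1)L^2$.

- The stack of prioritary sheaves of type $(r,L,c)$ is nonempty and irreducible, and its general member is locally free. The stable sheaves form an open, possibly empty, substack [HL, W].
- If $c_1$ is nef and big and $\chi\ge r+2$, then the general prioritary sheaf is globally generated [CH, Theorems 5.1, 5.2 and Corollary 5.3].

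Since ampleness is open, it suffices to find one ample prioritary bundle. Condition $(*_r)$ implies that $L-rh$ is nef and big, and that $K+L-(r-1)h$ is nef.

*Case 1: $c\le g+LF-3$.* The class $-K-h$ equals $2F$ on $\mathbb P^2$ and $\sigma+F$ on $\Sigma_e$. For a general prioritary $\mathcal E$, Riemann–Roch gives
$$\chi(\mathcal E(-h))=g-1-c-L(K+h)\ge g-1-c+LF+r\ge r+2.$$
So $\mathcal E(-h)$ is globally generated, and $\mathcal E$ is ample.

*Case 2: $c\ge g+LF-2$.* Then $c\ge g+r-1$. Nef classes on $S$ are globally generated, so Remark 1 applies with $H=h$. Let $\mathcal E$ be the ample bundle of §2. We show that it is prioritary.

The line bundle $B'(K+F)=K_C(F)\otimes B^{-1}$ is general of degree $2g-2+LF-c\le g$, so it has $h^0\le1$. Since $h^0(K+F)=0$, sequence (2) gives $h^0(\mathcal E(K+F))\le1$.

If $\mathcal E$ is not prioritary, Serre duality gives a nonzero map $\varphi:\mathcal E\to\mathcal E(K+F)$. As $\mathcal E$ is generically generated by global sections, $\varphi$ has rank one. Its image is $I_ZM$, with $M$ ample by Lemma 2. The inclusion of the image extends to $M\hookrightarrow\mathcal E(K+F)$. This is impossible, because $M$ is very ample and so $h^0(M)\ge2$.

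This proves the first assertion. Stable bundles satisfy Bogomolov's inequality $2rc\ge(r-1)L^2$, so sufficiency in the second assertion follows.

For necessity, $c<L^2$ is Kleiman's inequality. On $\mathbb P^2$, an ample stable bundle other than $T_{\mathbb P^2}$ satisfies $(*_r)$ by [HK, Proposition 3.1]. On $\Sigma_e$, an ample bundle violating $(*_r)$ has degree $r$ on the fibres of a ruling. Then $\mathcal E(-h)$ is trivial on every fibre, so it is pulled back from $\mathbb P^1$. Hence it splits, and $\mathcal E$ is not stable. ∎

## 5. Theorem A: part (a), and the surfaces $\mathbb P^2$ and $\Sigma_e$

We already know that $L-2h$ must be nef and that $c<L^2$.

Let $\mathcal E$ be ample with $4c<L^2$. Bogomolov's theorem gives a sequence (4) with $(A-M)^2>0$ and $(A-M)h>0$. Such a class is effective: this is clear on $\mathbb P^2$ and $\Sigma_e$, and follows from Riemann–Roch on del Pezzo surfaces. So condition (a) is necessary by Lemma 2. It is sufficient by Lemma 5(a).

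Now let $L^2/4\le c<L^2$, with $S=\mathbb P^2$ or $\Sigma_e$. If $(*_2)$ holds, apply Theorem B. Otherwise there are two cases.

- $S=\mathbb P^2$ and $\deg L\le3$. An ample bundle is then uniform. By Van de Ven's theorem it is $\mathcal O(1)^{\oplus2}$, $\mathcal O(1)\oplus\mathcal O(2)$ or $T_{\mathbb P^2}$ (see [I, Theorem 4.1]). This gives exception 1.
- $L$ has degree 2 on the fibres of a ruling. Then $\mathcal E(-h)$ is pulled back from $\mathbb P^1$, so $4c=L^2$. This value is attained by $h\oplus(L-h)$. This gives exception 2.

## 6. Theorem A(b) on del Pezzo surfaces

Write $L=P-2K$ with $P$ nef.

If $d=1$ and $P=0$, the possible values are $c=1,2,3$. The bundle $(-K)^{\oplus2}$ has $c=1$. An ample bundle with $c=3$ was constructed by Fujita (see [I, Remark 3.7 and Corollary 3.14(4)]). The value $c=2$ is excluded in §6.3.

In §§6.1 and 6.2 we assume $(d,P)\ne(1,0)$, so that $-KL\ge3$.

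### 6.1. The range $g+1\le c<L^2$

We check the hypotheses of Theorem C with $r=2$. Reider's theorem [R] says the following for a nef class $N$:

- If $N^2\ge5$, then $K+N$ is free unless some effective $D\ne0$ has $ND\le1$.
- If $N^2\ge10$, then $K+N$ is very ample unless some effective $D\ne0$ has $ND\le1$, or $ND=2$ and $D^2=0$.

Taking $N=L-K$ shows that $|L|$ is free, so it has a smooth member.

*Hypothesis (i).* Every effective $D\ne0$ has $LD\ge2$. Equality forces $-KD=1$, and then $D^2$ is odd. So $K+L$ is very ample whenever $L^2=4d-4KP+P^2\ge10$.

By the Hodge index theorem and parity, the remaining cases are $(d,L)=(2,-2K)$ and $(1,-3K)$. There $|K+L|$ is a double cover of the plane or of the quadric cone, respectively. Its ramification curve is a smooth member of $|L|$ and is embedded by $|K+L|$. We take it as $C$.

*Hypothesis (ii).* If $d\ge2$, then $-K$ is ample and free, so $L\Gamma\ge-2K\Gamma\ge2\operatorname{mult}_p\Gamma$. If $d=1$, take $D\in|-K|$ through $p$. It is irreducible and reduced of arithmetic genus one. For $\Gamma\ne D$ we have $L\Gamma\ge2D\Gamma\ge2\operatorname{mult}_p\Gamma$. Finally, $LD\ge3>\operatorname{mult}_pD$.

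### 6.2. The range $L^2/4\le c\le g$

Write $N\preceq P$ if $(P+N)/2$ and $(P-N)/2$ are both integral and nef. This relation is compatible with sums and is unchanged by $N\mapsto-N$. For nef $Q$ we have $\pm Q\preceq Q$ and $0\preceq2Q$.

For a blow-down to $\mathbb P^2$ with line class $H$ and exceptional curves $E_1,\dots,E_n$, where $n=9-d$, put $E_J=\sum_{i\in J}E_i$.

**Lemma 6.** *For a suitable blow-down, one of the following holds.*

*(α) There is $N\preceq P$ with $N^2\ge-3$ and $h^0(K\pm N)=0$.*

*(β) $3H-E_J\preceq P$ for some $J\subset\{1,\dots,n\}$.*

*(γ) $d=1$ and $P=H-K+2Q$ with $Q$ nef.*

*Proof.* Choose the blow-down minimizing $PH$, and write $P=aH-\sum b_iE_i$ with $b_1\ge\dots\ge b_n\ge0$. Put $b_{n+1}=0$. Then $a\ge b_1+b_2+b_3$. For $n=2$ this follows from nefness. For $n\ge3$ it holds because a quadratic transformation cannot lower $PH$.

Consider the nef classes
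$$\omega_0=H,\quad\omega_1=H-E_1,\quad\omega_2=2H-E_1-E_2,\quad\omega_i=3H-E_1-\dots-E_i\ \ (3\le i\le n).$$
We have $P=(a-b_1-b_2-b_3)\omega_0+\sum_{i\ge1}(b_i-b_{i+1})\omega_i$. Hence $P=2Q+\sum_{i\in I}\omega_i$ for some nef $Q$ and some $I\subset\{0,\dots,n\}$.

Let $i_1<\dots<i_t$ be the elements of $I$ that are at least 3. Put $T=\omega_{i_t}-\omega_{i_{t-1}}+\dots\pm\omega_{i_1}$. For some $J\subset\{4,\dots,n\}$, so that $|J|\le5$, we have
$$T=-E_J\quad(t\text{ even}),\qquad T=3H-E_1-E_2-E_3-E_J\quad(t\text{ odd}).$$
Choose $U$ from the table.

| $I\cap\{0,1,2\}$ | $U$ for $t$ even | $U$ for $t$ odd |
|---|---|---|
| $\emptyset$ | $0$ | $0$ |
| $\{0\}$ | $H$ | $-H$ |
| $\{1\}$ | $H-E_1$ | $E_1-H$ |
| $\{1,2\}$ | $H-E_2$ | $E_2-H$ |
| $\{2\}$ | $2H-E_1-E_2$ | $E_1-E_2$ |
| $\{0,1\}$ | $2H-E_1$ | $E_1$ |
| $\{0,1,2\}$ | $2H-E_2$ | $E_2$ |
| $\{0,2\}$ | $3H-E_1-E_2$ | $E_1+E_2-H$ |

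Every entry except $E_1-E_2$ is a signed sum of the $\omega_i$ with $i\in I\cap\{0,1,2\}$. Also $E_1-E_2\preceq\omega_2$, because $\omega_2=(H-E_2)+(H-E_1)$. So $N=T+U$ satisfies $N\preceq P$. Note that $h^0(K\pm N)=0$ whenever $|NH|\le2$.

Suppose $t$ is even. The last four rows give (α) or (β). The first four give (α) if $|J|\le3$. If $|J|\ge4$, then $i_1\le4$, so $\omega_{i_1}-H$ is nef and $2H-\omega_{i_1}\preceq\omega_{i_1}$. Replacing the summand $-\omega_{i_1}$ of $T$ by $2H-\omega_{i_1}$ shows that $N+2H\preceq P$. This class gives (α) in the first row and (β) in the next three.

Suppose $t$ is odd.

- The rows $\emptyset$, $\{0,1\}$ and $\{0,1,2\}$ give (β).
- In the rows $\{1\}$, $\{1,2\}$ and $\{0,2\}$, the class $N$ is $2H$ minus at most seven distinct $E_i$. This gives (α).
- In the row $\{2\}$, we have $N^2=4-|J|\geq-1$ and $NH=3$. The class $K+N$ is a combination of the $E_i$ in which $E_2$ has coefficient $-1$, so it is not effective. This gives (α).
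- The row $\{0\}$ gives (α) unless $|J|=5$. In that case $I=\{0,8\}$, which is (γ). ∎

For $N\preceq P$, the classes $M=(L+N)/2$ and $A=(L-N)/2$ are ample. Put $c_N=AM=(L^2-N^2)/4$. Lemma 5(b) realizes the values
$$c_N\qquad\text{and}\qquad c_N+z\quad\text{for }h^0(K+N)<z<M^2.\tag{5}$$
If $LN\ge0$, the upper end of this range is at least $g$. Indeed,
$$c_N+M^2-1=LM-1=g+\tfrac12(LN-KL)-2$$
is an integer, and $-KL\ge3$.

*Case (α).* Choose the sign of $N$ so that $LN\ge0$. Then (5) covers $[c_N,g]$. Since $N^2\ge-3$, we have $c_N\le\lceil L^2/4\rceil$.

*Case (β).* The class $N=3H-E_J$ is nef, with $N^2>0$ and $h^0(K+N)=1$. So (5) covers every required value except possibly $c_N+1$.

Write $P=N+2Q$ and apply (5) to $-N$. Here $M=Q-K$ and $h^0(K-N)=0$. This realizes $c_N+1$ unless $M^2=1$, that is, unless $d=1$ and $Q=0$.

In that case, after renumbering, $L=-3K+E_1+\dots+E_j$, $N^2=1+j$ and $c_N+1=3+j$. This value is at least $L^2/4$ only if $j\le3$. These pairs are listed in exception 3.

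*Case (γ).* The class $N=-K-H\preceq P$ has $N^2=-4$ and $h^0(K\pm N)=0$. With the appropriate sign it covers $[L^2/4+1,g]$.

For $c=L^2/4$, use $N=K-H\preceq P$. Here $c_N=L^2/4-2$, $M=Q-K$ and $h^0(K+N)=0$. If $Q\ne0$, then $M^2\ge3$ and we can take $z=2$. If $Q=0$, the remaining pair is $(H-3K,7)$, which is listed in exception 3.

### 6.3. The six exceptional pairs do not occur

Suppose $\mathcal E$ is ample with one of these types, and put $\mathcal G=\mathcal E(K)$. Then $c_1(\mathcal G)=P$, and Riemann–Roch gives the following values.

| $P$ | $c_2(\mathcal G)$ | $\chi(\mathcal G(K))$ | $(P+K)H$ |
|---|---|---|---|
| $0$ | 1 | 1 | $-3$ |
| $-K+E_1+\dots+E_j$ | 1 | 1 | 0 |
| $H-K$ | 2 | 2 | 1 |

By Lemma 2, every torsion-free rank-one quotient $I_ZQ$ of $\mathcal G$ has $Q$ nef. Moreover $Q\ne0$, since otherwise $c_2(\mathcal G)=\deg Z\le z(-K)=0$. So $QH\ge1$ by the Hodge index theorem.

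It follows that $\operatorname{Hom}(\mathcal G,\mathcal O)=0$, that is, $h^2(\mathcal G(K))=0$. Therefore $\mathcal G(K)$ has a nonzero section. Saturating it gives a quotient $I_ZQ$ of $\mathcal G$ with $Q=P+K-D$ and $D$ effective.

The inequality $QH\ge1$ excludes the first two rows. In the third row $QH=1$, so nefness forces $Q=H$ or $Q=H-E_i$. In both cases $c_2(\mathcal G)\ge Q(P-Q)=3$, a contradiction. This completes the proof of Theorem A. ∎

## 7. The families of bundles

**Corollary 7.** *Let $S=\mathbb P^2$ or $\Sigma_e$. Every ample rank-two bundle on $S$ is of at least one of the following kinds.*

1. *An extension (4) with $M$ ample and $A-M$ effective. Such an extension is ample exactly under the conditions of Lemma 4. For given $A$, $M$ and $z=\deg Z$, ample ones exist if and only if $L-2h$ is nef and $z\le z(M)$.*
2. *A prioritary bundle with $4c\ge L^2$. For each type allowed by Theorem A(b), the ample prioritary bundles form one nonempty irreducible family.*

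*Proof.* Bundles with $4c<L^2$ are of the first kind by §5.

If $\mathcal E$ is not prioritary, take a nonzero $\varphi:\mathcal E\to\mathcal E(K+F)$. Its determinant vanishes because $h^0(2K+2F)=0$. So its kernel and image give a sequence (4). Since $h^0(K+F)=0$, the image $I_ZM$ lies in $A(K+F)$. As $-K-F$ is effective, so is $A-M$.

The remaining statements follow from Lemmas 2, 4 and 5 and Theorem B. When $(*_2)$ fails, the bundles $\mathcal O(1)^{\oplus2}$, $T_{\mathbb P^2}$ and $h\oplus(L-h)$ of §5 are prioritary. ∎

**Corollary 8.** *Let $\rho:S\to\mathbb P^2$ be a blow-down of a del Pezzo surface of degree $d\le7$. Ample bundles of type $(2,-2K,c)$ exist if and only if*
$$d\le c\le4d-1\qquad\text{and}\qquad(d,c)\ne(1,2).$$
*For each such $c$ they form one irreducible family. All have the form $\rho^*\mathcal G\otimes\mathcal O(-K)$, where $\mathcal G$ is slope-semistable with $c_1=0$ and $c_2=c-d$. For $d+2\le c\le4d-1$, the general stable $\mathcal G$ gives an ample bundle, and these bundles depend on $4(c-d)-3$ moduli.*

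*Proof.* If $-2K-2M$ is effective with $M$ ample, then $M=-K$. So case (a) of Theorem A does not occur, and case (b) gives the stated range.

For ample $\mathcal E$, the bundle $\mathcal E(K)$ is trivial on every $(-1)$-curve. Hence $\mathcal E(K)=\rho^*\mathcal G$, and $\mathcal G$ is trivial on the line through two of the blown-up points. Thus $\mathcal G$ is trivial on a general line, so it is slope-semistable and prioritary.

Ampleness of $\rho^*\mathcal G\otimes\mathcal O(-K)$ is therefore a nonempty open condition on an irreducible stack. For $c-d\ge2$, the stable bundles form a nonempty open substack, and their moduli space has dimension $4(c-d)-3$ [Ba]. ∎

For $c=d+2$ this settles the case left open in [I, Proposition 3.13]. For $d=6$ it settles the last line of [DS, Table 1]: the values $c\ge7$ that occur are exactly $7,\dots,23$. The value $7$ was known from an example of Fujisawa [I, Remark 3.12].
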